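\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Flat}{\mathsf{Flat}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Ordered nets and H\"older curves]{Ordered nets and a short proof of the H\"older Traveling Salesman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Badger, Naples, and Vellis that a nested sequence of nets lies on a $(1/s)$-H\"older curve, $s\geq 1$, when its variation excesses and its non-flat locations are summable. In place of a sequence of approximating curves, we build one linear order on the net points by listing nearest-point cells one after another. An inequality with two cases shows that this order has finite $s$-variation. The argument is valid in every Banach space.
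\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Analyst's Traveling Salesman problem asks which sets can be visited by a curve of finite length. Jones \cite{Jones} solved it in the plane, Okikiolu \cite{Ok} in $\R^N$, and Schul \cite{Schul} in Hilbert space. The answer is expressed through the \emph{Jones beta numbers}
\[
\beta_E(Q):=\inf_{\ell}\sup_{x\in E\cap Q}\frac{\dist(x,\ell)}{\diam Q},
\]
where the infimum is over lines and $\beta_E(Q)=0$ if $E$ misses $Q$. Write $\Delta(\R^N)$ for the closed dyadic cubes and $3Q$ for the concentric triple of $Q$. A bounded set $E\subset\R^N$ lies on a rectifiable curve exactly when $\sum_{Q\in\Delta(\R^N)}\beta_E(3Q)^2\diam Q<\infty$.

Badger, Naples, and Vellis \cite{BNV} extended the sufficiency of this condition to H\"older curves by means of a long algorithm that parameterizes Jones' construction scale by scale. The purpose of this paper is to prove their main theorem without that algorithm.

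\subsection{H\"older Traveling Salesman theorems}
For $s\geq 1$, a map $f$ on $[0,1]$ is \emph{$(1/s)$-H\"older with constant $H$} if $|f(a)-f(b)|\leq H|a-b|^{1/s}$ for all $a,b$. The version of the theorem for dyadic cubes reads as follows.

\begin{thm}[cf.\ {\cite[Theorem 1.1]{BNV}}]\label{thm:cubes}
Given $N\geq 2$ and $s>1$, there is $\beta_0\in(0,1)$ with the following property. Every bounded set $E\subset\R^N$ with
\[
S^{s,+}_E:=\sum_{\substack{Q\in\Delta(\R^N)\\ \beta_E(3Q)\geq\beta_0}}(\diam Q)^s<\infty
\]
lies in the image of a $(1/s)$-H\"older map $f:[0,1]\to\R^N$ with constant
\[
H\lesssim_{N}\big((\diam E)^s+S^{s,+}_E\big)^{1/s}.
\]
\end{thm}

The main result of \cite{BNV}, Theorem 5.1 there, is a more general statement about nested nets in $\R^N$ or $l^2$. It includes the case $s=1$, and its hypothesis is the finiteness of a sum $S^s_{\mathscr V}$ that counts non-flat locations and measures the growth of $s$-variation at flat ones. We prove it in full as Theorem \ref{thm:main}. The proof gives slightly more than is stated in \cite{BNV}: the flatness threshold may be any number in $(0,1/16]$, and the factor $1+S^s_{\mathscr V}$ in the H\"older constant becomes $(1+S^s_{\mathscr V})^{1/s}$.

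\subsection{Overview of the proof}
The curves of \cite{BNV} are required to traverse every flat pair of net points, twice. Maintaining this property takes four families of intervals, seven inductive properties, and tours of auxiliary graphs. The accompanying estimates classify terminal vertices, assign them phantom mass, and pay for that mass with special bridges.

We drop the requirement and visit each net point once. Given an order on the net $V_k$, we order the next net $V_{k+1}$ by replacing each $v\in V_k$ with the cell of points nearest to $v$, listed along the approximating line when $v$ is flat (\S\ref{sec:algorithm}). Two consecutive points form an \emph{edge} if they are a flat pair in both directions, and a \emph{gap} otherwise. The mass of an edge is the $s$-th power of its length. The mass of a gap is a fixed multiple of the $s$-th power of the scale, \emph{however long the gap is}.

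Apart from exceptions charged to non-flat points, two things can happen on passing to the next scale (\S\ref{sec:mass}). Subdividing an edge increases mass by at most its variation excess. Subdividing a gap decreases mass by a definite amount, because the scale has shrunk. Telescoping these two inequalities bounds the $s$-variation of the order, and that variation serves as the time parameter of the curve (\S\ref{sec:Holder}).

\subsection{Related work}
The hypotheses, the notions of flat pair and variation excess, and the use of $s$-th powers of lengths summed over trees all come from \cite{BNV}. The mass of a gap does the job of the phantom length of \cite{Jones,BS} and the phantom mass of \cite{BNV}. Badger and McCurdy \cite{BM} adapted the algorithm of \cite{BNV} to Banach spaces, so that setting is not new. Parts (1) and (2) of Lemma \ref{lem:order} are variants of the ordering lemmas in \cite{BS,BM}; orders determined by distances were used by Hahlomaa \cite{Hah}.

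Closest in method is the work of Balka and Keleti \cite[\S3]{BK}, who order a tree of nets lexicographically and parameterize by $s$-variation. They order the children of each vertex arbitrarily and assume summability over \emph{all} net points, as do Badger and Vellis \cite{BV} and Balogh and Z\"ust \cite{BZ}. That assumption fails for a line segment when $s=1$, and for a self-similar snowflake of dimension $s$. What we add is the orientation of the cells and the estimate in Lemma \ref{lem:step}, which together let flat points pay only their variation excess. No result of these papers is used in our proofs. We do not treat the two-to-one and Ahlfors regular refinements in \cite[\S\S5.3--5.4]{BNV}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(X,|\cdot|)$ is a real Banach space and $B(x,r)$ is an open ball. Subscripts on $\lesssim$ list the parameters on which the implicit constant may depend. An \emph{interval} in a linearly ordered set is a subset that contains every point lying between two of its points.

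\subsection{Ordering flat sets}
Let $W\subset X$ be a finite set whose points are at mutual distance at least $\delta>0$ and within distance $\alpha\delta$ of a line $\ell$, where $0\leq\alpha\leq 1/16$. For $x\in W$, pick a nearest point $\bar x\in\ell$; in Hilbert space this is the orthogonal projection. Since $2\alpha<1$, the map $x\mapsto\bar x$ is injective, so an orientation of $\ell$ induces a linear order $<$ on $W$.

\begin{lem}\label{lem:order}
This order has the following properties.
\begin{enumerate}
\item If $y$ lies strictly between $x$ and $z$, then
\begin{equation}\label{eq:three}
|x-z|\geq|x-y|+(1-6\alpha)|y-z|.
\end{equation}
Hence, for distinct $x,y,z\in W$, the point $y$ lies between $x$ and $z$ if and only if $|x-z|>\max\{|x-y|,|y-z|\}$.
\item If $x_0<\dots<x_n$, then $\sum_{i=1}^n|x_i-x_{i-1}|\leq(1-6\alpha)^{-1}|x_n-x_0|\leq 2|x_n-x_0|$.
\item Let $U\subset W$ and $x<y$. If $a$ is a nearest point of $U$ to $x$, and $b$ is a nearest point of $U$ to $y$, then $a\leq b$.
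\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $|\bar x-\bar z|=|\bar x-\bar y|+|\bar y-\bar z|$. Removing the bars changes each of the three distances by at most $2\alpha\delta$, and $\delta\leq|y-z|$. This gives \eqref{eq:three}. Applying it also with $x$ and $z$ exchanged, we see that the two outer points of a triple span its strictly longest side, which is the stated equivalence. Part (2) follows from \eqref{eq:three} by induction.

For (3), suppose that $b<a$. If $x\leq b$, then $x$ is closer to $b$ than to $a$ by (1), which is impossible. Thus $b<x$, and likewise $y<a$. Now (1) gives
\[
|x-b|<|y-b|\leq|y-a|<|x-a|,
\]
contrary to the choice of $a$.
\end{proof}

By (1), betweenness depends only on distances. In particular, if two such ordered sets share a pair of points and order that pair in the same way, then their orders agree on their whole intersection.

\subsection{Nets, flat pairs, and variation excess}\label{sec:nets}
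We adopt the setting of \cite[\S2.2]{BNV}. Fix $x_0\in X$, $r_0>0$, $C^*\geq1$, and $0<\xi_1\leq\xi_2<1$, and put $A^*:=C^*/(1-\xi_2)$. The data $\mathscr V$ consist of nonempty finite sets $V_k\subset X$, scales $\rho_k>0$, lines $\ell_{k,v}$, and numbers $\alpha_{k,v}\geq0$, for $k\geq0$ and $v\in V_k$, subject to these conditions.
\begin{enumerate}
\item[(V0)] $\rho_0=1$ and $\xi_1\rho_k\leq\rho_{k+1}\leq\xi_2\rho_k$.
\item[(V1)] $V_0\subset B(x_0,C^*r_0)$.
\item[(V2)] $V_k\subset V_{k+1}$.
\item[(V3)] Distinct points of $V_k$ are at distance at least $\rho_kr_0$.
\item[(V4)] $\dist(x,V_k)<C^*\rho_{k+1}r_0$ for every $x\in V_{k+1}$.
\item[(V5)] $\dist(x,\ell_{k,v})\leq\alpha_{k,v}\rho_{k+1}r_0$ for every $x$ in the \emph{window}
\[
W_{k,v}:=V_{k+1}\cap B(v,30A^*\rho_kr_0).
\]
\end{enumerate}
Fix also $\alpha_0\in(0,1/16]$. Call $v\in V_k$ \emph{$k$-flat} if $\alpha_{k,v}<\alpha_0$, and let $N_k$ be the number of points of $V_k$ that are not $k$-flat. Lemma \ref{lem:order} applies to the window of a $k$-flat point, with $\delta=\rho_{k+1}r_0$.

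\begin{definition}[flat pairs and variation excess]\label{def:flat}
A pair $(v,v')\in V_k\times V_k$ belongs to $\Flat(k)$ if $v$ is $k$-flat, $0<|v-v'|<14A^*\rho_kr_0$, and no point of $V_k$ lies strictly between $v$ and $v'$ in $W_{k,v}$. In that case, list the points of $W_{k,v}$ from $v$ to $v'$ in order as $v=v_0,v_1,\dots,v_n=v'$, and set
\[
\tau_s(k,v,v'):=\max\Big\{0,\ |v-v'|^{-s}\sum_{i=1}^n|v_i-v_{i-1}|^s-1\Big\}.
\]
\end{definition}

In \cite{BNV}, only intermediate points in $B(v,14A^*\rho_kr_0)$ are considered. The definitions agree, because all the $v_i$ lie in that ball by Lemma \ref{lem:order}(1). The sum in the main theorem is
\begin{equation}\label{eq:S}
S^s_{\mathscr V}:=\sum_{k=0}^\infty\sum_{(v,v')\in\Flat(k)}\tau_s(k,v,v')\rho_k^s+\sum_{k=0}^\infty N_k\rho_k^s.
\end{equation}

\begin{lem}\label{lem:inherit}
Let $u$ be $k$-flat and let $x,y$ be consecutive in $W_{k,u}$, in either order. If $x$ is $(k+1)$-flat, $|x-u|<15A^*\rho_kr_0$, and $|x-y|<14A^*\rho_{k+1}r_0$, then $(x,y)\in\Flat(k+1)$.
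\end{lem}

\begin{proof}
Otherwise some $z\in V_{k+1}$ lies strictly between $x$ and $y$ in $W_{k+1,x}$. Then $|x-z|<|x-y|$, so $|z-u|<29A^*\rho_kr_0$ and $z\in W_{k,u}$. As betweenness depends only on distances, $z$ lies between $x$ and $y$ in $W_{k,u}$ too, a contradiction.
\end{proof}

\section{Ordering the nets}\label{sec:algorithm}

After a dilation we may take $r_0=1$, and we do so through the end of \S\ref{sec:proof}. For each $x\in V_{k+1}$, choose a nearest point $p_k(x)\in V_k$. The \emph{cells} $D_k(v):=p_k^{-1}(v)$, $v\in V_k$, partition $V_{k+1}$, and by (V2) and (V4),
\begin{equation}\label{eq:cell}
v\in D_k(v)\subset B(v,C^*\rho_{k+1}).
\end{equation}
We construct a linear order $\prec$ on each $V_k$, starting from an arbitrary order on $V_0$.

Suppose that $V_k$ has been ordered. Adjoin a first symbol $-\infty$ and a last symbol $+\infty$, and put $D_k(\pm\infty):=\{\pm\infty\}$. A \emph{$k$-link} is a pair $(u,v)$ of consecutive elements $u\prec v$ of $V_k\cup\{\pm\infty\}$. It is an \emph{edge} if both $(u,v)$ and $(v,u)$ belong to $\Flat(k)$, and a \emph{gap} otherwise.

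For each $k$-flat $v$, orient $\ell_{k,v}$ so that $a<b$ in $W_{k,v}$ whenever $(a,b)$ is an edge with $v$ as an endpoint. This is possible: if $(u,v)$ and $(v,w)$ are both edges, then $u$ and $w$ are distinct neighbors of $v$ in $V_k\cap W_{k,v}$, so they lie on opposite sides of $v$. Now order $V_{k+1}$ as follows.
\begin{itemize}
\item If $v$ is $k$-flat, give $D_k(v)$ the order of $W_{k,v}$. Order the other cells arbitrarily.
\item List the cells $D_k(v)$ one after another, in the order of the points $v\in V_k$.
\end{itemize}
By \eqref{eq:cell}, the new order extends the old one. We thus obtain a linear order $\prec$ on $V:=\bigcup_kV_k$ for which every $p_k$ is nondecreasing.

\begin{lem}\label{lem:agree}
Let $u$ be $k$-flat. Let $D=D_k(u)$, or let $D=D_k(u)\cup D_k(v)$ where the $k$-link $(u,v)$ is an edge. Then $D\subset B(u,15A^*\rho_k)$, the set $D$ is an interval in both $(V_{k+1},\prec)$ and $(W_{k,u},<)$, and the two orders agree on $D$.
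\end{lem}

\begin{proof}
By construction, $D$ is an interval for $\prec$. The set $W':=V_{k+1}\cap B(u,15A^*\rho_k)$ contains $D$ by \eqref{eq:cell}, and it is an interval of $W_{k,u}$ by Lemma \ref{lem:order}(1). The map $p_k$ sends $W'$ into $U:=V_k\cap W_{k,u}$, and it is nondecreasing on $W'$ for the order $<$ by Lemma \ref{lem:order}(3). Since $D$ is the preimage of the interval $\{u\}$ or $\{u,v\}$ of $U$, it is an interval for $<$.

The orders agree on $D_k(u)$ by definition. In the second case, $u<v$ holds in both $W_{k,u}$ and $W_{k,v}$. Hence these windows induce the same order on $D_k(v)$, and that order is $\prec$. Finally, $D_k(u)$ precedes $D_k(v)$ in both orders, by monotonicity of $p_k$.
\end{proof}

\section{Mass of links}\label{sec:mass}

The points of $V_{k+1}$ subdivide each $k$-link into one or more $(k+1)$-links, its \emph{children}. Links of different levels are regarded as distinct even if they have the same endpoints, so the links form a forest. Put $\lambda_k:=(14A^*\rho_k)^s$. For a $k$-link $e=(u,v)$, define its scale $\rho(e):=\rho_k$ and its \emph{mass}
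\[
m(e):=\begin{cases}|u-v|^s&\text{if $e$ is an edge},\\ \lambda_k&\text{if $e$ is a gap}.\end{cases}
\]
In either case, $\rho_k^s\leq m(e)\leq\lambda_k$.

\subsection{Exceptional links}
Every $0$-link is called \emph{exceptional}. A $(k+1)$-link is \emph{exceptional} if
\begin{enumerate}
\item[(a)] one of its endpoints is a point of $V_{k+1}$ that is not $(k+1)$-flat, or
\item[(b)] both endpoints lie in one cell $D_k(v)$, where $v\in V_k$ is not $k$-flat.
\end{enumerate}
The remaining links are \emph{regular}.

\begin{lem}\label{lem:exceptional}
The exceptional links have total mass at most $6C^*\big(\lambda_0+\sum_{k}N_k\lambda_k\big)$.
\end{lem}

\begin{proof}
Suppose that $D\subset V_j$ has diameter at most $2C^*\rho_j$ and contains a $j$-flat point $x$. Then $D\subset W_{j,x}$, so (V3) and Lemma \ref{lem:order}(2) give $\card D-1\leq4C^*$.

Taking $D=V_0$, we find that either $\card V_0=N_0$ or $\card V_0\leq 4C^*+1$. So there are at most $N_0+4C^*+2$ links of level $0$. At level $k+1$, at most $2N_{k+1}$ links satisfy (a). A link that satisfies (b) but not (a) lies in one of $N_k$ cells, and that cell contains a $(k+1)$-flat point. There are therefore at most $4C^*N_k$ such links. Multiply these counts by $\lambda_0$ and $\lambda_{k+1}$ respectively and sum, using $\lambda_{k+1}\leq\lambda_k$ and $C^*\geq 1$.
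\end{proof}

\subsection{An upper bound for the total mass}
Let $R(e)$ denote the total mass of the regular children of $e$.

\begin{lem}\label{lem:step}
Every $k$-link $e=(u,v)$ satisfies
\[
R(e)\leq\begin{cases}m(e)+\tau_s(k,u,v)\lambda_k&\text{if $e$ is an edge},\\ m(e)-\rho_k^s&\text{if $e$ is a gap}.\end{cases}
\]
\end{lem}

\begin{proof}
First, let $e'=(x,y)$ be a regular $(k+1)$-link with both endpoints in a set $D$ as in Lemma \ref{lem:agree}. We claim that
\begin{equation}\label{eq:short}
m(e')\leq|x-y|^s.
\end{equation}
If $|x-y|\geq14A^*\rho_{k+1}$, this follows from $m(e')\leq\lambda_{k+1}$. Otherwise, $x$ and $y$ are $(k+1)$-flat and, by Lemma \ref{lem:agree}, consecutive in the relevant window. Lemma \ref{lem:inherit}, applied to $(x,y)$ and to $(y,x)$, shows that $e'$ is an edge, so equality holds in \eqref{eq:short}.

\emph{Case 1: $e$ is an edge.} By Lemma \ref{lem:agree} with $D=D_k(u)\cup D_k(v)$, the children of $e$ lie in $D$ and are exactly the steps $(v_{i-1},v_i)$ in the definition of $\tau_s(k,u,v)$. Thus \eqref{eq:short} gives
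\[
R(e)\leq(1+\tau_s(k,u,v))|u-v|^s\leq m(e)+\tau_s(k,u,v)\lambda_k.
\]

\emph{Case 2: $e$ is a gap.} One child joins the last element of $D_k(u)$ to the first element of $D_k(v)$, and its mass is at most $\lambda_{k+1}$. Every other child lies within one of these two cells. If $D_k(u)$ contains a regular child, then $u$ is $k$-flat by (b). The children in $D_k(u)$ then form a monotone chain in $W_{k,u}$ with $u$ at one end, and their lengths sum to at most $2C^*\rho_{k+1}$ by \eqref{eq:cell} and Lemma \ref{lem:order}(2). The same holds for $D_k(v)$. Using \eqref{eq:short} and $\sum a_i^s\leq(\sum a_i)^s$, we obtain
\[
R(e)+\rho_k^s\leq\big(14A^*\rho_{k+1}+4C^*\rho_{k+1}+\rho_k\big)^s\leq(14A^*\xi_2+5C^*)^s\rho_k^s\leq\lambda_k=m(e),
\]
because $A^*\xi_2=A^*-C^*$.
\end{proof}

\begin{prop}\label{prop:mass}
Let $M:=6C^*(14A^*)^s(1+S^s_{\mathscr V})$. If $\mathcal A$ is a finite set of links, none of which descends from another, then $\sum_{e\in\mathcal A}\rho(e)^s\leq M$. Moreover, $\sum_{e\text{ a gap}}\rho(e)^s\leq M$, where the sum runs over the gaps of all levels.
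\end{prop}

\begin{proof}
Let $\mathcal T$ be the finite set of proper ancestors of members of $\mathcal A$; it is disjoint from $\mathcal A$. Each link in $\mathcal A\cup\mathcal T$ is either exceptional or a regular child of a link in $\mathcal T$. By Lemmas \ref{lem:exceptional} and \ref{lem:step},
\[
\sum_{e\in\mathcal A\cup\mathcal T}m(e)\leq\sum_{e\text{ exceptional}}m(e)+\sum_{e\in\mathcal T}R(e)\leq M+\sum_{e\in\mathcal T}m(e)-\sum_{\substack{e\in\mathcal T\\ e\text{ a gap}}}\rho(e)^s.
\]
Cancel $\sum_{\mathcal T}m(e)$. The first assertion follows since $m(e)\geq\rho(e)^s$. For the second, let $\mathcal A$ be the set of all $K$-links, so that $\mathcal T$ consists of all links of lower level, and let $K\to\infty$.
\end{proof}

\section{H\"older parameterization}\label{sec:Holder}

\begin{thm}[H\"older Traveling Salesman with nets]\label{thm:main}
Let $X$ be a real Banach space, $s\geq1$, and $\alpha_0\in(0,1/16]$. Suppose that $\mathscr V$ satisfies \textup{(V0)--(V5)} and that the sum $S^s_{\mathscr V}$ in \eqref{eq:S} is finite. Then $\bigcup_kV_k$ lies in the image of a $(1/s)$-H\"older map $f:[0,1]\to X$ with constant
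\[
H\lesssim_{C^*,\xi_1,\xi_2}r_0(1+S^s_{\mathscr V})^{1/s}.
\]
\end{thm}

This contains \cite[Theorem 5.1]{BNV}, in which $X$ is $\R^N$ or $l^2$, the threshold $\alpha_0$ is at most $\min\{1/16,(\xi_1/(42A^*))^{1/2}\}$, and the bound is $H\lesssim_{s,C^*,\xi_1,\xi_2}r_0(1+S^s_{\mathscr V})$.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
For $x\in V$ and $k\geq0$, set $P_kx:=p_k\circ\dots\circ p_{j}(x)$, where $j\geq k$ is so large that $x\in V_{j+1}$. The choice of $j$ does not matter. The map $P_k:V\to V_k$ is nondecreasing and fixes $V_k$, and by \eqref{eq:cell} and (V0),
\begin{equation}\label{eq:ancestor}
|x-P_kx|\leq C^*(\rho_{k+1}+\rho_{k+2}+\cdots)\leq A^*\rho_k.
\end{equation}

\begin{lem}\label{lem:witness}
For any $x\prec y$ in $V$, there are $k\geq 0$ and a $k$-link $e=(u,v)$ such that $|x-y|\leq30A^*\xi_1^{-1}\rho_k$ and one of the following holds:
\begin{enumerate}
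\item[(i)] $x\preceq u\prec v\preceq y$;
\item[(ii)] $e$ is a gap and $P_kx\preceq u\prec v\preceq P_ky$.
\end{enumerate}
\end{lem}

\begin{proof}
Once $x,y\in V_k$, some $k$-link satisfies (i). Take the least $k$ for which some $k$-link satisfies (i) or (ii). If $k=0$, then $|x-y|\leq2A^*+2C^*$ by \eqref{eq:ancestor} and (V1), which suffices.

Otherwise, put $j=k-1$. Since $P_j$ is nondecreasing and fixes $V_j$, any point of $V_j$ strictly between $P_jx$ and $P_jy$ lies between $x$ and $y$. As (i) fails at level $j$, there is at most one such point. Hence at most two $j$-links lead from $P_jx$ to $P_jy$. They are edges, because (ii) fails at level $j$. By \eqref{eq:ancestor},
\[
|x-y|\leq2A^*\rho_j+2\cdot14A^*\rho_j\leq30A^*\xi_1^{-1}\rho_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $y_0\prec y_1\prec\dots\prec y_n$ be points of $V$, and let $e_i$ be a link given by Lemma \ref{lem:witness} for the pair $y_{i-1}\prec y_i$. The links of type (i) span order intervals that meet at most in endpoints. They are therefore distinct, and none descends from another. The links of type (ii) are also distinct: if $e_i=e_j=(u,v)$ were a $k$-link of this type with $i<j$, then $v\preceq P_ky_i\preceq P_ky_{j-1}\preceq u$. Applying one half of Proposition \ref{prop:mass} to each type, we get
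\[
\sum_{i=1}^n|y_i-y_{i-1}|^s\leq(30A^*\xi_1^{-1})^s\sum_{i=1}^n\rho(e_i)^s\leq2M(30A^*\xi_1^{-1})^s.
\]
Thus $(V,\prec)$ has finite $s$-variation, and Lemma \ref{lem:param} provides $f$ with
\[
H\leq1260\,(A^*)^2\xi_1^{-1}\big(12C^*(1+S^s_{\mathscr V})\big)^{1/s}.
\]
Undoing the dilation multiplies $H$ by $r_0$.
\end{proof}

\subsection{Corollaries and proof of Theorem \ref{thm:cubes}}
As in \cite{BNV}, the variation excess disappears in thin tubes when $s>1$.

\begin{cor}[tube approximation]\label{cor:tube}
Let $s>1$. There is $\alpha^*=\alpha^*(s,C^*,\xi_1,\xi_2)\in(0,1/16]$ such that, for $\alpha_0=\alpha^*$, Theorem \ref{thm:main} holds with $\sum_kN_k\rho_k^s$ in place of $S^s_{\mathscr V}$.
\end{cor}

\begin{proof}
Put $\theta:=1-\xi_1/(28A^*)$ and $\alpha^*:=\min\{1/16,(1-\theta^{s-1})/6\}$. We show that $\tau_s$ vanishes on $\Flat(k)$. Let $v_0,\dots,v_n$ be as in Definition \ref{def:flat} and write $d=|v_n-v_0|$. The case $n=1$ is trivial, so let $n\geq2$. For $i\geq 2$, Lemma \ref{lem:order}(1) gives
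\[
d\geq|v_i-v_0|\geq|v_i-v_{i-1}|+\tfrac12\rho_{k+1}r_0,
\]
and the same bound on $|v_1-v_0|$ follows by symmetry. Since $d<14A^*\xi_1^{-1}\rho_{k+1}r_0$, every step has length at most $\theta d$. By Lemma \ref{lem:order}(2),
\[
\sum_{i=1}^n|v_i-v_{i-1}|^s\leq(\theta d)^{s-1}\frac{d}{1-6\alpha^*}\leq d^s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubes}]
We may assume that $r_0:=\diam E>0$. Put $\rho_k=2^{-k}$ and choose nested maximal $\rho_kr_0$-separated sets $V_k\subset E$. Then (V0)--(V4) hold with $x_0\in E$, $C^*=2$, and $\xi_1=\xi_2=1/2$, so that $A^*=4$.

For $v\in V_k$, take a dyadic cube $Q_{k,v}\ni v$ with side length in $[120\rho_kr_0,240\rho_kr_0)$. Then $W_{k,v}\subset E\cap 3Q_{k,v}$ and $\diam3Q_{k,v}\leq1440\sqrt N\rho_{k+1}r_0$. A line attaining $\beta_E(3Q_{k,v})$, which exists by compactness, satisfies (V5) with $\alpha_{k,v}:=1440\sqrt N\beta_E(3Q_{k,v})$.

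Set $\alpha_0=\alpha^*$ and $\beta_0:=\alpha^*/(1440\sqrt N)$. If $v$ is not $k$-flat, then $\beta_E(3Q_{k,v})\geq\beta_0$. The cube $Q_{k,v}$ determines $k$ and contains $\lesssim_N1$ points of $V_k$. Hence
\[
r_0^s\sum_kN_k\rho_k^s\lesssim_NS^{s,+}_E,
\]
and Corollary \ref{cor:tube} yields a map with the required H\"older constant. Its image is compact and contains the dense subset $\bigcup_kV_k$ of $E$, so it contains $E$.
\end{proof}

\begin{rem}[Lipschitz parameterization]
Let $X$ be a Hilbert space, $s=1$, and $\alpha_0=1/16$. If $v$ is $k$-flat and $x,y\in W_{k,v}$, the Pythagorean theorem gives $|x-y|^2\leq|\bar x-\bar y|^2+4\alpha_{k,v}^2|x-y|^2$, whence $\tau_1(k,v,v')\leq3\alpha_{k,v}^2$. Each $v$ is the first entry of at most two flat pairs, so $S^1_{\mathscr V}\leq256\sum_k\sum_{v\in V_k}\alpha_{k,v}^2\rho_k$. Thus Theorem \ref{thm:main} also recovers the sufficient half of the Analyst's Traveling Salesman theorem for nets; compare \cite[\S6]{BNV}.
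\end{rem}

\appendix

\section{From finite variation to H\"older parameterizations}

The \emph{$s$-variation} $\var_sV$ of a linearly ordered set $V\subset X$ is the supremum of $\sum_i|y_i-y_{i-1}|^s$ over finite chains $y_0\prec\dots\prec y_n$ in $V$. The next lemma is the classical reparameterization by variation; compare \cite[\S3]{BK}.

\begin{lem}\label{lem:param}
Let $s\geq1$ and let $V\subset X$ be a nonempty linearly ordered set with $T:=\var_sV<\infty$. Then $V$ lies in the image of a $(1/s)$-H\"older map $f:[0,1]\to X$ with constant $3T^{1/s}$.
\end{lem}

\begin{proof}
For $x\in V$, let $t(x)\in[0,T]$ be the supremum of the same sums over chains ending at $x$. If $x\prec y$, appending $y$ to such a chain shows that $t(y)\geq t(x)+|x-y|^s$. Hence $t$ is injective, and its inverse $g$ satisfies
\begin{equation}\label{eq:holder}
|g(a)-g(b)|\leq|a-b|^{1/s}.
\end{equation}
By completeness, $g$ extends to $K:=\overline{t(V)}$ with the same bound. Extend it to $\R$, affinely on the bounded components of $\R\setminus K$ and constantly on the two unbounded ones. Since $s\geq1$, \eqref{eq:holder} holds on the closure of each component. For arbitrary $a<b$, split $[a,b]$ at its first and last points in $K$, if there are any, to obtain \eqref{eq:holder} with a factor $3$. Now set $f(a):=g(Ta)$.
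\end{proof}

\end{document}
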